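\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Downstream water waves by the maximum principle]{Large-amplitude downstream water waves\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} about the global bifurcation curve of periodic gravity waves with constant favorable vorticity. The waves do not overhang, their amplitude has an explicit bound that vanishes for large vorticity, their flux and total head are bounded, and they approach stagnation at the crest. The geometry and the explicit bounds are read off from two harmonic functions in the fluid domain, and the approach to stagnation then follows from classical linear estimates.
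\end{abstract}

\maketitle

\section{Introduction}

A current that is sheared in the direction in which a wave travels tends to flatten the wave. Such a current is called \emph{favorable}, and the waves on it are called \emph{downstream} waves. For flows of constant vorticity the effect is clear in computations \cite{DP,KS}. The direction of the shear is essential, since overhanging waves do exist on adverse currents \cite{HW,CH}.

Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} constructed in \cite{CSV1} global curves of periodic waves with constant vorticity $\Upsilon$, period $L$ and conformal mean depth $h$. Their construction allows the waves to overhang, to touch themselves, or to become unbounded. In \cite{CSV2} they determined what happens on the downstream curve $\cK_-$, by an argument in three stages. Overhanging is excluded by continuing a list of nodal properties along the curve and by using an elliptic equation for the pressure, in the manner of Spielvogel \cite{Sp}. The amplitude, the flux and the head are bounded by estimating the quadratic and cubic terms of a nonlocal equation by means of the kernel of the Hilbert transform of a strip. Finally, stagnation is shown to be approached by a bootstrap based on commutator estimates.

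The amplitude bound has since received two simpler proofs. Haziot and Strauss \cite{HS} keep the nonlocal equation and replace the kernel estimates by Hopf's lemma. Lokharu, Wahl\'en and Weber \cite{LWW} obtain the bound $2g/\Upsilon^2$ from the comparison with laminar flows in \cite{KKL}. They need no periodicity or symmetry, but they assume that the surface is a graph and that the flow is unidirectional. Neither paper gives a new proof of the first or the third stage.

Our purpose is to prove the whole of the main theorem of \cite{CSV2} in an elementary way. We state it with our constants, and we include the case $\Upsilon=0$.

\begin{theorem}\label{main}
Let $\Upsilon\ge0$. For $s\in(0,\infty)$, let $\cS(s)$, $m(s)$ and $Q(s)$ be the profile, the flux and the total head of the wave with parameter $s$ on $\cK_-$, and let $a(s)=\max_{\cS(s)}Y-\min_{\cS(s)}Y$ be its amplitude.
\begin{itemize}
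\item[(i)] No wave overhangs: each $\cS(s)$ is a graph with finite slope.
\item[(ii)] For every $s$, with $2g/\Upsilon^2$ read as $+\infty$ if $\Upsilon=0$,
\[
a(s)<\min\Big\{\frac{2g}{\Upsilon^2},\,\frac{3L}{4}\Big\}.
\]
\item[(iii)] $\sup_s a(s)\to0$ as $\Upsilon\to\infty$.
\item[(iv)] The functions $m(s)$ and $Q(s)$ are bounded on $(0,\infty)$, and
\[
\lim_{s\to\infty}\Big\{\max_{\cS(s)}Y-\frac{Q(s)}{2g}\Big\}=0.
\]
\end{itemize}
\end{theorem}

The starting point is that the horizontal velocity, with the linear shear subtracted, is monotone along the path that runs down from the crest, along the bed, and up to the trough. Comparing its values at the two ends gives the bound $2g/\Upsilon^2$ of \cite{LWW} in one line, before the surface is known to be a graph. Integrating it gives the other explicit bounds. The same monotonicity allows us to apply Hopf's lemma to a linear combination, with constant coefficients, of the height and the two velocity components. This proves (i) for each wave separately. It also bounds the speed from below, which reduces (iv) to linear estimates. We use no pressure equation, no kernel or commutator estimates, and no continuation of nodal properties. From the theory of water waves we quote only the existence result of \cite{CSV1}, which defines $\cK_-$.

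Several ingredients are known. Deducing monotonicity of the horizontal velocity from the sign of the vertical velocity is a standard argument; see \cite{CS,V,LW}. For unidirectional waves whose surface is a graph, the fact that the horizontal velocity is greatest at the crest goes back to \cite{CS,V}. Harmonic combinations of the horizontal velocity and the height appear in \cite{LW}. The plan of proving (iv) by an a priori bound away from stagnation is that of \cite{CSV2}. What appears to be new is the comparison function \eqref{H}, together with the observation that the entire theorem can be derived from the monotonicity just described.

Section 2 sets out the problem and the existence result. Section 3 excludes overhanging. Section 4 contains the explicit bounds and the proof of Theorem \ref{main}. Section 5 comments on the physical meaning of the argument. The Appendix (Section 6) states the linear estimates that we use, and shows that the method also recovers the depth-dependent amplitude bounds of \cite{CSV2,HS}.

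\section{Preliminaries}

Fix $g,k,h>0$, $\Upsilon\ge0$ and $\alpha\in(0,1)$, and put $L=2\pi/k$ and $d=kh$. In the frame of the wave, the water fills an $L$-periodic domain $\Omega$ of the $(X,Y)$-plane between the bed $\cB=\{Y=0\}$ and a free surface $\cS$. The velocity is $(\psi_Y,-\psi_X)$, where the $L$-periodic stream function $\psi$ satisfies
\begin{equation}\label{euler}
\begin{gathered}
\Delta\psi=\Upsilon\ \text{ in }\Omega,\qquad \psi=-m\ \text{ on }\cB,\\
\psi=0\ \text{ and }\ |\nabla\psi|^2+2gY=Q\ \text{ on }\cS.
\end{gathered}
\end{equation}

As in \cite{CSV1}, we describe solutions on the strip $\cR=\{x+iy:-d<y<0\}$. Consider a triple $(m,Q,v)$, where $m,Q\in\R$ and $v\in C^{2,\alpha}(\R)$ is even and $2\pi$-periodic with mean $h$. Let $Z=U+iV$ be the holomorphic function in $\cR$ for which $V$ is $2\pi$-periodic, $V(x,0)=v(x)$, $V(x,-d)=0$ and $U(0,0)=0$. Then $U(0,y)=0$ and $U(\pi,y)=L/2$. We write $u(x)=U(x,0)$, a function that depends continuously on $v$. Let $\Psi$ be the periodic solution of
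\begin{equation}\label{Psi}
\Delta\Psi=\Upsilon|Z'|^2\ \text{ in }\cR,\qquad \Psi(x,0)=0,\qquad \Psi(x,-d)=-m.
\end{equation}
We call the triple a \emph{regular wave} if
\begin{gather}
v>0\ \text{ and }\ Q-2gv>0\quad\text{on }\R,\label{r1}\\
v'<0\ \text{ and }\ 0<u<L/2\quad\text{on }(0,\pi),\qquad u'(0)>0,\quad u'(\pi)>0,\label{r2}\\
-\Psi_y(x,0)=\sqrt{Q-2gv(x)}\;|Z'(x)|>0\quad\text{for all }x\in\R.\label{r3}
\end{gather}
For a regular wave, $Z$ is a $C^{2,\alpha}$ diffeomorphism of $\overline\cR$ onto the closure of a domain $\Omega$ with surface $\cS=\{(u(x),v(x)):x\in\R\}$, and $\psi=\Psi\circ Z^{-1}$ solves \eqref{euler}; see \cite{CSV1}. The function $\psi$ is even about the lines $X=0$ and $X=L/2$. The definition imposes no sign on $u'$ in $(0,\pi)$, so it permits overhanging.

The following is the part of \cite[Theorem 5]{CSV1} that we need. It is written in terms of $\Psi$, which is $\zeta-m+\frac12\Upsilon V^2$ in the notation of \cite[Section 2]{CSV2}, where the full statement is recalled.

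\begin{theorem}[\cite{CSV1}]\label{exist}
There is a continuous curve $\cK_-=\{(m(s),Q(s),v_s):0<s<\infty\}$ in $\R\times\R\times C^{2,\alpha}(\R)$, bifurcating at $s=0$ from a laminar flow with $v\equiv h$, for which one of the following holds.
\begin{itemize}
\item[$(A_1)$] Every point of $\cK_-$ is a regular wave and, as $s\to\infty$,
\begin{equation}\label{blow}
\min\Big\{\frac1{1+|m(s)|+|Q(s)|+\|v_s\|_{C^{2,\alpha}}},\ \min_{\R}\,\big(Q(s)-2gv_s\big)\Big\}\to0.
\end{equation}
\item[$(A_2)$] There is $s^*\in(0,\infty)$ such that the points with $s<s^*$ are regular waves, while for $s=s^*$ we have $u'(\pi)>0$ and $u(x_0)=L/2$ for some $x_0\in(0,\pi)$.
\end{itemize}
\end{theorem}

For a regular wave we use the following notation. The crest is $(0,Y_c)$, the trough is $(L/2,Y_t)$, and the amplitude is $a=Y_c-Y_t$. Thus $0<Y_t<h<Y_c$. The speed on $\cS$ is $q=\sqrt{Q-2gY}>0$, and its values at the crest and the trough are related by
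\begin{equation}\label{bern}
q_t^2=q_c^2+2ga.
\end{equation}
By \eqref{r3},
\begin{equation}\label{normal}
\nabla\psi=-q\,\n\quad\text{on }\cS,\qquad\text{where }\ \n=\frac{(-v',u')}{|Z'|}
\end{equation}
is the outward unit normal. At the crest and at the trough, $\n=(0,1)$.

Let $D$ be the image under $Z$ of the rectangle $(0,\pi)\times(-d,0)$. Its boundary consists of two paths from the crest to the trough. One is an arc $\cS_+$ of the surface. The other is the polygonal path
\[
\Gamma:\quad (0,Y_c)\to(0,0)\to(L/2,0)\to(L/2,Y_t),
\]
which has $D$ on its left.

\section{Downstream waves cannot overhang}

In this section we show that the horizontal velocity is greatest at the crest. By \eqref{normal} this excludes overhanging, and with it the alternative $(A_2)$.

\begin{theorem}\label{graph}
Every regular wave satisfies $\psi_Y\le-q_c$ in $\overline\Omega$. In particular, $u'>0$ on $\R$.
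\end{theorem}

Because $\Delta\psi=\Upsilon$, the function
\begin{equation}\label{F}
F=-\psi_Y+\Upsilon(Y-Y_t)-i\psi_X
\end{equation}
is a holomorphic function of $X+iY$ in $\Omega$. All our estimates rest on the following property of $F$.

\begin{lemma}\label{mono}
The function $F$ is real and nondecreasing along $\Gamma$. Consequently,
\begin{gather}
q_c+\Upsilon a\le F\le q_t\quad\text{on }\Gamma,\label{Fb}\\
\Upsilon^2a+2\Upsilon q_c\le2g.\label{key}
\end{gather}
\end{lemma}

\begin{proof}
The harmonic function $\im F=-\psi_X$ vanishes on $\Gamma$, by symmetry and because $\psi$ is constant on the bed. It is nonnegative on $\cS_+$ by \eqref{r2} and \eqref{normal}. Hence it is nonnegative in $D$, and its inward normal derivative on each side of $\Gamma$ is nonnegative. By the Cauchy--Riemann equations, this derivative equals the derivative of $\re F$ along $\Gamma$.

The values of $F$ at the crest and the trough are $q_c+\Upsilon a$ and $q_t$, which gives \eqref{Fb}. By \eqref{bern} we then have $(q_c+\Upsilon a)^2\le q_c^2+2ga$, which is \eqref{key}.
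\end{proof}

\begin{proof}[Proof of Theorem \ref{graph}]
By symmetry and periodicity it suffices to prove the inequality in $\overline D$. On $\Gamma$ it follows from \eqref{Fb}, which gives
\[
-\psi_Y\ge q_c+\Upsilon(Y_c-Y)\ge q_c.
\]
Suppose that it fails somewhere in $\overline D$. Then the harmonic function $\psi_Y$ attains its maximum over $\overline D$ at a point $P$ of $\cS_+$ other than the crest and the trough. Write $(\xi,\eta)=\nabla\psi(P)$. Then $\eta>-q_c$, so that \eqref{r2}, \eqref{normal} and \eqref{key} give
\[
\xi<0,\qquad g+\Upsilon\eta\ge g-\Upsilon q_c\ge0.
\]

We claim that the periodic harmonic function
\begin{equation}\label{H}
H=\xi\,\psi_X+\eta\,\psi_Y+gY
\end{equation}
attains its maximum over $\overline\Omega$ at $P$. On $\cS$, the Bernoulli condition gives
\[
2H=Q+\xi^2+\eta^2-|\nabla\psi-(\xi,\eta)|^2.
\]
Thus $H\le H(P)$ on $\cS$. The inequality is strict at the crest and at the trough, where $\psi_X=0\ne\xi$. On $\Gamma$ we have
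\[
H=-\eta\,(F+\Upsilon Y_t)+(g+\Upsilon\eta)\,Y.
\]
The first term is monotone along $\Gamma$ by Lemma \ref{mono}. The second vanishes on the bed and is nonnegative at the two ends of $\Gamma$. On $\Gamma\cap\cB$, therefore, $H$ is at most the larger of its values at the crest and the trough. Since $H(X,0)=\eta\,\psi_Y(X,0)$ is even and periodic, $H<H(P)$ on all of $\cB$. The strong maximum principle now gives $H<H(P)$ in $\Omega$, which proves the claim.

By Hopf's lemma, $\nabla H(P)$ is a positive multiple of $\n(P)=-(\xi,\eta)/q(P)$. Hence $H_X(P)>0$. On the other hand, $\psi_{XX}=\Upsilon-\psi_{YY}$ gives
\[
H_X=\Upsilon\xi+(\eta,-\xi)\cdot\nabla\psi_Y.
\]
The last term vanishes at $P$, because $(\eta,-\xi)$ is tangent to $\cS_+$ there and $P$ maximizes $\psi_Y$ on $\cS_+$. Thus $H_X(P)=\Upsilon\xi\le0$, a contradiction.

Finally, $u'=-|Z'|\,\psi_Y/q>0$ by \eqref{normal}.
\end{proof}

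\begin{corollary}\label{A1}
The curve $\cK_-$ satisfies $(A_1)$.
\end{corollary}

\begin{proof}
Suppose that $(A_2)$ holds. By Theorem \ref{graph}, $u$ is increasing for each $s<s^*$, so it is nondecreasing for $s=s^*$. Then $u(x_0)=L/2=u(\pi)$ makes $u$ constant on $[x_0,\pi]$, which contradicts $u'(\pi)>0$.
\end{proof}

\section{Bounds on the amplitude, the flux and the head}

We first obtain explicit bounds by integrating \eqref{Fb} over the three sides of $\Gamma$. The proof of Theorem \ref{main} comes after that.

\begin{theorem}\label{bounds}
Every regular wave satisfies
\begin{gather}
\Upsilon^2a<2g,\qquad a<\tfrac34L,\label{amp}\\
2gh<Q<3gh+2ga,\qquad q_c\,h\le-m\le h\sqrt Q+\tfrac12\Upsilon h^2.\label{mQ}
\end{gather}
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{key}. For the second, write $dZ=dX+i\,dY$ and let $d\ell$ denote arclength. By \eqref{normal},
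\begin{equation}\label{FdZ}
F\,dZ=q\,d\ell+\Upsilon(Y-Y_t)\,dZ\quad\text{along }\cS_+.
\end{equation}
By Cauchy's theorem, $F\,dZ$ has the same integral over $\cS_+$ as over $\Gamma$. We take real parts. Since $X$ increases along $\cS_+$, we get
\[
\int_{\cS_+}q\,d\ell\le\int_0^{L/2}F(X,0)\,dX\le\tfrac12Lq_t.
\]
On $\cS_+$ the function $q^2$ is affine in $Y$, with values $q_t^2$ at $Y_t$ and $q_c^2>0$ at $Y_c$. Therefore
\[
\int_{\cS_+}q\,d\ell>\int_{Y_t}^{Y_c}q_t\Big(\frac{Y_c-Y}{a}\Big)^{1/2}dY=\tfrac23aq_t,
\]
and $a<\frac34L$ follows.

The integral of $-\psi_Y$ over either vertical side of $\Gamma$ equals $-m$. Hence \eqref{Fb} yields
\[
q_cY_c+\tfrac12\Upsilon Y_c^2\le-m\le q_tY_t+\tfrac12\Upsilon Y_t^2.
\]
As $Y_t<h<Y_c$ and $q_t\le\sqrt Q$, this gives the bounds on $m$. It also gives $q_cY_c\le q_tY_t$. Squaring and using \eqref{bern}, we find $q_c^2(Y_c+Y_t)\le2gY_t^2$, so that $q_c^2<gY_t$. Thus $Q=q_c^2+2gY_c$ lies strictly between $2gh$ and $3gh+2ga$.
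\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{A1}, all points of $\cK_-$ are regular waves. Part (i) follows from Theorem \ref{graph}. Parts (ii) and (iii), and the boundedness of $m$ and $Q$, follow from Theorem \ref{bounds}.

Since $\min(Q-2gv)=Q-2gY_c=q_c^2$, it remains to prove that $q_c\to0$ as $s\to\infty$. Fix $\delta>0$. We shall show that $v$ is bounded in $C^{2,\alpha}$ on the set of regular waves with $q_c\ge\delta$. By \eqref{blow}, this forces $q_c<\delta$ for all large $s$. All bounds below depend only on $\delta$ and the fixed constants $g,k,h,\Upsilon,\alpha$.

Theorem \ref{graph} gives $|\nabla\psi|\ge\delta$, that is, $|\nabla\Psi|\ge\delta|Z'|$. With $\mu=1+\Upsilon/\delta^2$, equation \eqref{Psi} therefore implies
\[
0\le\Delta\Psi\le\mu|\nabla\Psi|^2.
\]
In other words, both $\Psi$ and $e^{-\mu\Psi}$ are subharmonic. Each is periodic and is constant on either edge of $\cR$, so each lies below the affine function of $y$ with the same boundary values. Comparing derivatives at $y=0$, we obtain
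\begin{equation}\label{twoside}
\frac{1-e^{-\mu|m|}}{\mu d}\le-\Psi_y(x,0)\le\frac{|m|}{d}.
\end{equation}

The function $Z'$ has no zeros and is positive on $y=-d$. It therefore has a periodic holomorphic logarithm $f$ that is real on $y=-d$. By \eqref{r3},
\begin{equation}\label{log}
\re f(x)=\log\big(-\Psi_y(x,0)\big)-\tfrac12\log\big(Q-2gv(x)\big),\qquad x\in\R.
\end{equation}
By \eqref{mQ}, \eqref{twoside} and $q_c\ge\delta$, the arguments of both logarithms stay in a fixed compact subset of $(0,\infty)$. In particular $Z'$ is bounded on $y=0$. By reflection in $y=-d$ and the maximum modulus principle, it is bounded in $\cR$.

We now use the classical linear estimates \eqref{schauder} and \eqref{privalov} twice. Since $Z'$ is bounded, $v$ is bounded in $C^1$, and $\Psi$ is bounded in $C^{1,\alpha}$ by \eqref{Psi} and \eqref{schauder}. The right side of \eqref{log} is then bounded in $C^{0,\alpha}$. By \eqref{privalov}, $f$ and $Z'=e^f$ are bounded in $C^{0,\alpha}(\overline\cR)$.

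It follows in the same way that $v$ is bounded in $C^{1,\alpha}$ and $\Psi$ in $C^{2,\alpha}$. The right side of \eqref{log} is now bounded in $C^{1,\alpha}$, and hence so are $f$ and $Z'$. As $v'=\im Z'$ on $y=0$, the function $v$ is bounded in $C^{2,\alpha}$, as required.
\end{proof}

\section{Physical interpretation}

Seen from the wave, the water flows backwards, and a particle on the surface speeds up as it descends from a crest to a trough. By Lemma \ref{mono} it must gain at least the speed $\Upsilon a$, which is the variation of the current over the height of the wave. Gravity supplies only the energy $ga$ per unit mass. The energy required grows quadratically with $a$ and the energy supplied grows linearly, and this is why $a<2g/\Upsilon^2$. The bound $a<\frac34L$ comes from the circulation around half a period, and the bounds on $m$ and $Q$ come from conservation of mass.

Up to a constant, the function \eqref{H} is the energy $\frac12|\nabla\psi|^2+gY$ less the kinetic energy measured by an observer who moves with the particle at $P$. The quadratic terms cancel in this difference. That is why a harmonic function can do the work done by the pressure in \cite{Sp,CSV2}.

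\section{Appendix}

\subsection*{Two linear estimates}
Here all functions are $2\pi$-periodic in $x$, and $C$ depends only on $d$ and $\alpha$. The map $w=e^{-iz}$ identifies such functions on $\cR$ with functions on the annulus $e^{-d}<|w|<1$.

If $\Psi\in C^{2,\alpha}(\overline\cR)$ equals $0$ on $y=0$ and $-m$ on $y=-d$, then
\begin{equation}\label{schauder}
\|\Psi\|_{C^{1,\alpha}}\le C\big(|m|+\|\Delta\Psi\|_{L^\infty}\big),\qquad
\|\Psi\|_{C^{2,\alpha}}\le C\big(|m|+\|\Delta\Psi\|_{C^{0,\alpha}}\big).
\end{equation}
These are the global estimates for Poisson's equation on the annulus \cite[Theorems 3.7, 8.33 and 6.6]{GT}.

If $f\in C^{1,\alpha}(\overline\cR)$ is holomorphic in $\cR$ and real on $y=-d$, then
\begin{equation}\label{privalov}
\|f\|_{C^{j,\alpha}(\overline\cR)}\le C\,\big\|\re f|_{y=0}\big\|_{C^{j,\alpha}(\R)},\qquad j=0,1.
\end{equation}
This is a form of Privalov's theorem \cite[Section II.3]{GM}: for a holomorphic function in the unit disc, continuous up to the circle and real at the origin, the $C^{0,\alpha}$ norm on the closed disc is controlled by that of the real part on the circle. Indeed, if $\re f(x)=\sum c_ne^{inx}$, then the condition on $y=-d$ gives
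\[
f(z)=\sum_{n\in\mathbb Z}\frac{2c_n}{1+e^{2nd}}\,e^{inz}.
\]
Privalov's theorem applies to $c_0+2\sum_{n\ge1}c_{-n}w^n$. The difference between this function and $f$ is a series in $e^{inz}$ whose $n$th term is at most $2|c_n|e^{-|n|d}$ in modulus on $\overline\cR$, so its $C^1$ norm is at most $C\sup|c_n|$. This proves the case $j=0$. Applying that case to $f'$ gives the case $j=1$.

\subsection*{Bounds that involve the depth}
What follows is not needed for Theorem \ref{main}. It shows that the amplitude estimates of \cite{CSV2,HS} are not lost in our approach.

By \eqref{FdZ}, we have $\im(F^2dZ)=\big(\Upsilon^2(Y-Y_t)^2-q^2\big)\,dY$ along $\cS_+$. Cauchy's theorem for $F^2$, which is a form of the classical conservation of flow force, and \eqref{Fb} give
\begin{align*}
\tfrac12a(q_c^2+q_t^2)-\tfrac13\Upsilon^2a^3
&=\int_0^{Y_t}F(L/2,Y)^2\,dY-\int_0^{Y_c}F(0,Y)^2\,dY\\
&\le q_t^2Y_t-\Upsilon^2a^2Y_c.
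\end{align*}
Since $Y_c>a$, it follows that $a<2Y_t<2h$. With \eqref{amp} we also get $\Upsilon^2a^2<4gh$. These inequalities contain the bounds $a<2h$ and $\Upsilon^2a^2<12gh$ of \cite[Theorem 1.2]{HS}.

The estimate of \cite[Theorem 4]{CSV2} can be written as
\begin{equation}\label{old}
a+\frac{\Upsilon^2a^2}{12g}\le\frac L\beta.
\end{equation}
Here $\beta$ is the value at $x=\pi/2$ of the kernel of the Hilbert transform of $\cR$. That transform sends $\cos nx$ to $\coth(nd)\sin nx$, so its kernel is
\[
\cot\frac x2+\sum_{n\ge1}\frac{4\sin nx}{e^{2nd}-1}.
\]
At $x=\pi/2$ the series alternates, whence $1<\beta<1+4/(e^{2d}-1)$. Put $t=\min\{d,3\pi/4\}$. The bounds $a<2h$ and $a<\frac34L$ together say that $a<tL/\pi$. Moreover,
\[
t\beta<t+\frac{4t}{e^{2t}-1}<\frac52,
\]
because the middle expression is convex in $t$, tends to $2$ as $t\to0$, and is less than $2.45$ at $t=3\pi/4$. Since $\Upsilon^2a<2g$, the left side of \eqref{old} is less than
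\[
\frac76\,a<\frac{35}{12\pi}\,\frac L\beta<\frac L\beta.
\]
Thus \eqref{old} holds with strict inequality for every depth and every $\Upsilon\ge0$.

\end{document}
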